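# A Mayer–Vietoris proof of the integral Cohen–Dimca–Orlik theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu, Maxim and Wang computed the cohomology of rank one ℤ-local systems satisfying the Cohen–Dimca–Orlik condition on complex hyperplane arrangement complements, proving a conjecture of Sugawara. We give a short proof of their theorem using singular homology. We cut a convex neighbourhood of the hyperplane at infinity repeatedly in two, and observe that the Mayer–Vietoris connecting maps vanish at every cut. The same argument proves a conjecture of Xie on cyclic covers.

## 1. The theorem and its background

Let $n\ge1$, and let $M$ be the complement of a finite arrangement of affine hyperplanes in $\mathbb C^n$. Let $\mathcal A$ consist of their closures in $\mathbb P^n$ together with the hyperplane at infinity $K$. Thus $M=\mathbb P^n\setminus\bigcup_{A\in\mathcal A}A$.

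An *edge* is a nonempty intersection of members of $\mathcal A$. It is *dense* if the hyperplanes containing it form an indecomposable arrangement. For a rank one local system $L$ on $M$, let $t_A$ be its monodromy around $A$, and put $t_X=\prod_{A\supseteq X}t_A$ for each edge $X$. Write $b_i$ for the Betti numbers of $M$, and set
$$\beta_i=b_i-b_{i-1}+\dots+(-1)^ib_0 .$$

**Theorem 1** (Liu–Maxim–Wang [LMW, Theorem 1.2]). *Let $L$ be a rank one $\mathbb Z$-local system on $M$ with $t_X=-1$ for every dense edge $X\subseteq K$. Then*
$$
H^i(M;L)\cong\begin{cases}
\mathbb Z^{\beta_n}\oplus(\mathbb Z/2)^{\beta_{n-1}}& i=n,\\
(\mathbb Z/2)^{\beta_{i-1}}&1\le i\le n-1,\\
0&\text{otherwise.}
\end{cases}
$$

Since the $b_i$ are combinatorially determined, so are these groups.

### Previous results

Cohen, Dimca and Orlik [CDO] proved the corresponding vanishing theorem over $\mathbb C$. Sugawara [S] proved Theorem 1 for complexified real arrangements, using their chambers, and conjectured the general case.

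To my knowledge, the only previous proof of the general case is that of [LMW]. It proves two theorems by simultaneous induction on dimension, using:

- nearby cycles on a blow-up, to find the eigenvalues of a monodromy at infinity;
- a comparison of group orders in two Wang sequences;
- perverse sheaves over $\mathbb Z$, including the dual $t$-structure, a generic projection theorem and Artin vanishing;
- a twisted deletion–restriction argument, to remove an auxiliary hyperplane.

### What is new

The proof below needs none of those four steps, and it does not use the theorem of [CDO].

It is easy to see that $2$ kills the twisted homology near each point of $K$. The difficulty is that gluing such pieces might produce elements of order $4$. For this reason Mayer–Vietoris arguments are set aside in [LMW, §1.3]. Our main observation, Lemma 3, is that this cannot happen when two convex pieces are glued along a third. Proposition 4 shows that no other kind of gluing is needed.

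Some ingredients are borrowed, and are proved again here.

- Lemma 1 is a form of the local computation in [CDO] and [LMW, Corollary 2.5].
- Lemma 2 is the standard proof that arrangement cohomology is generated in degree one [OT, Chapter 5], carried out inside a convex set.
- The slab around $K$, the use of reduction mod 2, and the final count of ranks all appear in [LMW].
- Covers of arrangement complements by convex sets were used by Davis, Januszkiewicz and Leary [DJL].

### Classical facts used

Besides textbook algebraic topology, we use three facts.

**(F1)** $M$ has the homotopy type of a finite CW complex of dimension at most $n$, and $H_*(M;\mathbb Z)$ is torsion-free. See [OT, Chapter 5] or [DP].

**(F2)** (Lefschetz hyperplane theorem [HL].) There is a nonempty Zariski open set $\mathcal U$ of hyperplanes $G\subset\mathbb P^n$ for which the pair $(M,M\cap G)$ is $(n-1)$-connected. Hence $H_i(M\cap G;L)\to H_i(M;L)$ is onto for $i<n$, for any local system $L$.

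**(F3)** A *polyhedron* is a finite intersection of closed real half-spaces, possibly unbounded. Given two disjoint nonempty polyhedra, some real affine function is $\le-1$ on the first and $\ge1$ on the second [R, Corollary 19.3.3]. In particular, they are a positive distance apart.

## 2. Proof of Theorem 1

We work in an affine chart in which $K$ is visible. Fix $G_0\in\mathcal U\setminus\mathcal A$. Identify $E=\mathbb P^n\setminus G_0$ with $\mathbb C^n$ in such a way that $K\cap E=\{z_1=0\}$.

For an open set $\Omega\subseteq E$, write $M_\Omega=M\cap\Omega$. Call $\Omega$ **good** if
$$2\cdot H_*(M_\Omega;L)=0 .$$

**Lemma 1.** *Let $\Omega\subseteq E$ be convex and open, and let $x\in\Omega\cap K$. If every member of $\mathcal A$ that meets $\Omega$ passes through $x$, then $\Omega$ is good.*

*Proof.* Take $x$ as origin. Decompose the arrangement of hyperplanes through $x$ into indecomposable factors, and let $\mathcal B$ be the factor containing $K$. There are then linear coordinates $(u,v)$ in which the equations of $\mathcal B$ involve only $u$, while those of the other hyperplanes through $x$ involve only $v$.

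The edge $X=\bigcap_{A\in\mathcal B}A\subseteq K$ contains $\{u=0\}$, so the hyperplanes containing $X$ are exactly the members of $\mathcal B$. Hence $X$ is dense and $\prod_{A\in\mathcal B}t_A=t_X=-1$.

Let $D\subseteq\Omega$ be a ball about the origin in these coordinates. The maps $z\mapsto rz$, for $0<r\le1$, send $M_\Omega$ into itself and shrink any compact subset into $M_D$. So $H_*(M_D;L)\to H_*(M_\Omega;L)$ is onto, and it suffices to show that $D$ is good.

On $M_D$, the rotation
$$(u,v)\mapsto(e^{\sqrt{-1}\,\theta}u,v),\qquad 0\le\theta\le2\pi,$$
is a homotopy from the identity to itself. The track of each point winds once around each member of $\mathcal B$ and zero times around every other member of $\mathcal A$. Parallel transport along it is therefore multiplication by $t_X$. So the prism operator of this homotopy is a chain homotopy between the identity and multiplication by $t_X$ on $C_*(M_D;L)$. Thus $1-t_X=2$ kills $H_*(M_D;L)$. ∎

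**Lemma 2.** *If $\Omega\subseteq\Omega'$ are convex open subsets of $E$, then $H_*(M_\Omega;k)\to H_*(M_{\Omega'};k)$ is injective for every field $k$.*

*Proof.* We claim the following. Let $\Omega$ be a convex open subset of any complex affine space, and let $\alpha_1,\dots,\alpha_m$ be affine functions. Then the cohomology algebra over $k$ of
$$W=\{z\in\Omega:\alpha_1(z)\cdots\alpha_m(z)\ne0\}$$
is generated by the classes $e_j=\alpha_j^*e$, where $e$ is the standard generator of $H^1(\mathbb C^*;k)$.

We induct on $m$, the case $m=0$ being clear. Define $W'$ by omitting $\alpha_m$, and put $W''=W'\cap\{\alpha_m=0\}$. We may assume that $\alpha_m$ is nonconstant. The inductive hypothesis applies to $W'$. It also applies to $W''$, because $\Omega\cap\{\alpha_m=0\}$ is convex. In the Gysin exact sequence
$$H^i(W')\to H^i(W)\xrightarrow{\ \mathrm{res}\ }H^{i-1}(W'')$$
we have $\mathrm{res}(e_m\,p)=p|_{W''}$ for $p\in H^{i-1}(W')$. Given $c\in H^i(W)$, choose a polynomial $p$ in $e_1,\dots,e_{m-1}$ with $p|_{W''}=\mathrm{res}(c)$. Then $c-e_mp$ comes from $W'$, so it is also such a polynomial. This proves the claim.

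Apply the claim to the equations of $\mathcal A$. The classes $e_j$ extend to $M_{\Omega'}$, so $H^*(M_{\Omega'};k)\to H^*(M_\Omega;k)$ is onto. The lemma follows by duality. ∎

**Lemma 3** (gluing). *Let $\Omega_1,\Omega_2\subseteq E$ be convex and open. If $\Omega_1$, $\Omega_2$ and $\Omega_0=\Omega_1\cap\Omega_2$ are good, then so is $\Omega_1\cup\Omega_2$.*

*Proof.* The local system $L/2L$ is the constant system $\mathbb F_2$. Reduction mod 2 gives a commutative square
$$
\begin{array}{ccc}
H_*(M_{\Omega_0};L)&\longrightarrow&H_*(M_{\Omega_1};L)\\
\downarrow&&\downarrow\\
H_*(M_{\Omega_0};\mathbb F_2)&\longrightarrow&H_*(M_{\Omega_1};\mathbb F_2).
\end{array}
$$
By the exact sequence $0\to L\xrightarrow{2}L\to\mathbb F_2\to0$, the kernel of the left arrow is $2H_*(M_{\Omega_0};L)$, which is zero. The bottom arrow is injective by Lemma 2. Hence the top arrow is injective.

The Mayer–Vietoris connecting maps therefore vanish. So $H_*(M_{\Omega_1\cup\Omega_2};L)$ is a quotient of $H_*(M_{\Omega_1};L)\oplus H_*(M_{\Omega_2};L)$, which is killed by $2$. ∎

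For $P\subseteq E$, let $P_\varepsilon$ denote the open Euclidean $\varepsilon$-neighbourhood of $P$ in $E$. It is convex if $P$ is.

**Proposition 4.** *For every polyhedron $P\subseteq K\cap E$, the set $P_\varepsilon$ is good for all sufficiently small $\varepsilon>0$.*

*Proof.* We induct on the number of edges meeting $P$. If there are none, then $P$ is empty, since $K$ is an edge, and there is nothing to prove. Otherwise, let $X$ be minimal under inclusion among the edges meeting $P$.

*Case 1: every member of $\mathcal A$ that meets $P$ contains $X$.* By (F3), for small $\varepsilon$ no other member meets $P_\varepsilon$. Lemma 1 then applies with any $x\in X\cap P$.

*Case 2: some $A\in\mathcal A$ meets $P$ and does not contain $X$.* By minimality of $X$, the polyhedra $X\cap P$ and $A\cap P$ are disjoint. By (F3), some real affine function $g$ is negative on the first and positive on the second. Put
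$$P^-=P\cap\{g\le0\},\qquad P^+=P\cap\{g\ge0\},\qquad P^0=P\cap\{g=0\}.$$
Then $P^-$ misses $A$, $P^+$ misses $X$, and $P^0$ misses both. By induction, $P^-_\varepsilon$, $P^+_\varepsilon$ and $P^0_\varepsilon$ are good for all small $\varepsilon$. Moreover,
$$P^-_\varepsilon\cup P^+_\varepsilon=P_\varepsilon,\qquad P^-_\varepsilon\cap P^+_\varepsilon=P^0_\varepsilon .$$
The second equality holds because a ball meeting both $P^-$ and $P^+$ contains a segment joining them, and that segment meets $P^0$. By Lemma 3, $P_\varepsilon$ is good. ∎

**Proof of Theorem 1.** Taking $P=K\cap E$ in Proposition 4 gives a good slab $\Omega=\{|z_1|<\varepsilon\}$.

The closures $G^c\subset\mathbb P^n$ of the hyperplanes $\{z_1=c\}$ form a pencil together with $G_0$. Since $G_0\in\mathcal U$, all but finitely many $G^c$ lie in $\mathcal U$. Choose one with $0<|c|<\varepsilon$. As $G^c\setminus E\subseteq K$, we have $M\cap G^c\subseteq M_\Omega$. By (F2), the map $H_i(M_\Omega;L)\to H_i(M;L)$ is therefore onto for $i<n$. Hence
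$$2\cdot H_i(M;L)=0\qquad(i<n).$$

Together with (F1), this gives integers $r_i$ such that
$$H_i(M;L)\cong(\mathbb Z/2)^{r_i}\quad(i<n),\qquad H_n(M;L)\cong\mathbb Z^{r_n},$$
and the higher groups vanish. Since $L/2L=\mathbb F_2$, (F1) and the universal coefficient theorem give
$$b_i=\dim H_i(M;\mathbb F_2)=r_i+r_{i-1}\qquad(0\le i\le n),$$
where $r_{-1}=0$. So $r_i=\beta_i$. Finally, $L$ is isomorphic to its dual, so
$$H^i(M;L)\cong\operatorname{Hom}(H_i(M;L),\mathbb Z)\oplus\operatorname{Ext}(H_{i-1}(M;L),\mathbb Z).$$
This is the stated formula. ∎

## 3. A by-product: cyclic covers

This section is not needed for Theorem 1. It records what the same proof gives with other coefficients.

**Theorem 5.** *Let $R$ be a principal ideal domain, and let $\pi\in R$ be a prime element or a unit. Let $L$ be a rank one $R$-local system on $M$. Suppose that $t_A\equiv1\pmod\pi$ for all $A\in\mathcal A$, and that $(t_X-1)R=\pi R$ for every dense edge $X\subseteq K$. Then $H_i(M;L)\cong(R/\pi)^{\beta_i}$ for $0\le i<n$.*

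*Proof.* Repeat Section 2 with $\pi$ in place of $2$. The proof of Lemma 1 shows that $1-t_X$, and hence $\pi$, kills the local homology.

If $\pi$ is prime, then $L/\pi L$ is the constant system given by the field $R/\pi$. This field replaces $\mathbb F_2$ in Lemma 3 and in the count $b_i=r_i+r_{i-1}$.

If $\pi$ is a unit, then "good" means that the homology vanishes, and Lemma 3 is immediate from the Mayer–Vietoris sequence.

In both cases, Proposition 4 and the use of (F2) are unchanged. ∎

Xie [X] proved the next statement for essential complexified real arrangements, and conjectured the torsion-freeness for all essential complex arrangements. For earlier results on double covers and on line arrangements, see [LL] and the work of Liu and Xie quoted in [X].

**Corollary 6.** *Let $\varphi:H_1(M;\mathbb Z)\to\mathbb Z/N$ be onto, with associated cover $M^\varphi$, and let $\gamma_A$ be the meridian of $A$. Suppose that $m_X=\sum_{A\supseteq X}\varphi(\gamma_A)$ is prime to $N$ for every dense edge $X\subseteq K$. Then $H^*(M^\varphi;\mathbb Z)$ is torsion-free. Its rank is $b_i$ in each degree $i<n$, and $b_n+(N-1)\beta_n$ in degree $n$.*

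*Proof.* Since $H_1(M;\mathbb Z)$ is free, we may lift $\varphi$ to a homomorphism to $\mathbb Z$. The $m_X$ become integers prime to $N$.

Let $k$ be an algebraically closed field. Write $t^N-1=\prod_\zeta(t-\zeta)^q$, where $\zeta$ runs over the distinct $N$-th roots of unity in $k$. Here $q=1$ unless the characteristic of $k$ divides $N$. Let $L_\zeta$ be the rank one local system with monodromy $t^{\varphi}$ over the local ring $k[t]_{(t-\zeta)}$. By the Chinese remainder theorem,
$$H_i(M^\varphi;k)\cong\bigoplus_\zeta H_i\bigl(M;L_\zeta/(t-\zeta)^qL_\zeta\bigr).$$
Fix $i<n$. There are three kinds of summand.

- If $\zeta\ne1$, then $\zeta^{m_X}\ne1$. Theorem 5 applies to $L_\zeta$ with $\pi=1$, and the summand vanishes by the universal coefficient theorem.
- If $\zeta=1$ and $q=1$, the summand is $H_i(M;k)$, of dimension $b_i$.
- If $\zeta=1$ and $q>1$, then $m_X\ne0$ in $k$, so $t^{m_X}-1$ has a simple zero at $1$. Theorem 5 applies with $\pi=t-1$. By the universal coefficient theorem, the summand has dimension $\beta_i+\beta_{i-1}=b_i$, where $\beta_{-1}=0$.

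Thus $\dim H_i(M^\varphi;k)=b_i$ for $i<n$ in every characteristic. It follows that $H_i(M^\varphi;\mathbb Z)\cong\mathbb Z^{b_i}$ for $i<n$. By (F1), $H_n(M^\varphi;\mathbb Z)$ is free and the higher groups vanish. Its rank follows from $\chi(M^\varphi)=N\chi(M)$ and $\beta_n=(-1)^n\chi(M)$. Dualizing gives the statement for cohomology. ∎
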